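\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Long uniserial representations]{The classification of long uniserial representations of complex Lie algebras}
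\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any finite dimensional complex Lie algebra. We determine the possible sequences of composition factors of a uniserial $\g$-module whose length exceeds an explicit bound. They are the arithmetic progressions whose difference is an extremal weight of an irreducible $\g$-module $V$ with $H^1(\g,V)\ne0$.

Beyond a second explicit bound we classify the modules themselves, provided that their composition factors are not all isomorphic. This proviso is automatic when $\g$ is perfect. The isomorphism classes with given composition factors form an open subset of a weighted projective space, built from the first cohomology of $\g$ with values in the Cartan powers of $V$.

For $\g=\s\ltimes V(\mu)$, with $\s$ semisimple, the bounds do not depend on $\mu$. For $\s=\fsl(2)$ they give the exact threshold, length $5$, found by Cagliero and Szechtman.
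\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Lie algebras and their modules are finite dimensional, apart from some auxiliary graded algebras.

A list of all indecomposable modules is out of reach already for the abelian Lie algebra of dimension $2$ \cite{GP}. Cagliero and Szechtman \cite{CS1} proposed to classify instead the \emph{uniserial} modules, those with only one composition series. They divided the problem into two steps. The first is to find the \emph{admissible} sequences, that is, the sequences of composition factors of uniserial modules. The second is to find all modules with a given admissible sequence.

They carried out both steps for $\fsl(2)\ltimes V(m)$. In length at least $5$ there is one family of modules, together with its dual family, and the highest weights form an arithmetic progression. They also constructed these two families for every algebra $\s\ltimes V(\mu)$ with $\s$ semisimple. Later classifications treat the conformal Galilei algebras \cite{CGS1}, the algebras $\fsl(n+1)\ltimes\C^{n+1}$ (as part of Casati's work on cyclic modules \cite{Ca}), and several families of solvable algebras \cite{CS2,CS3,CPS,CGS2,CLS}. Cagliero and G\'omez Rivera \cite{CG1,CG2} then studied tensor products and intertwining operators. They call the members of the two main families modules \emph{of type $Z$}.

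Each of these classifications concerns one family of Lie algebras. For Levi factor $\fsl(2)$ the proofs depend on locating zeros of the $6j$-symbol, and it is pointed out in \cite{CGS1} that the corresponding step might be very difficult for other simple Lie algebras. In this paper we study both steps for an arbitrary Lie algebra, when the length is large.

\medskip

We now describe the results. Let $\g=\s\ltimes\rr$ be a Levi decomposition. Let $V(\lambda,\chi)$ be the irreducible $\g$-module with highest weight $\lambda$ on which $\rr$ acts by the character $\chi$. Three integers $N$, $c$, $K$ are defined in \S\ref{sec:notation}. The first depends only on $\s$. The second is the nilpotency class of $\rr$, or $\dim\rr$ if $\rr$ is not nilpotent. The third is read off from the weights of $\rr$.

First, Theorem \ref{thm:sequences} says that, for $\ell\ge c(N+1)$, the admissible sequences of length $\ell+1$ are exactly
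\[
V(\lambda,\chi),\ V(\lambda+\nu,\chi+\psi),\ \dots,\ V(\lambda+\ell\nu,\chi+\ell\psi),
\]
where $\nu$ is conjugate under the Weyl group to a dominant weight $\mu$ such that $H^1(\g,V(\mu,\psi))\ne0$.

Next, suppose also that $\ell\ge(c+1)K$ and that the sequence is not constant. Theorem \ref{thm:main} constructs all the corresponding uniserial modules and shows that their isomorphism classes are parametrized by
\[
\Big\{(\varphi_k)\in\bigoplus_{k=1}^K H^1\big(\g,V(k\mu,k\psi)\big):\varphi_1\ne0\Big\}\Big/\C^\times,
\qquad z\cdot(\varphi_k)=(z^k\varphi_k).
\]
A perfect Lie algebra has no long constant admissible sequences. Thus all long uniserial modules of all perfect Lie algebras are classified (Corollary \ref{cor:perfect}).

Finally, for $\s\ltimes V(\mu)$ there is one family for each extremal weight of $V(\mu)$, and there are no other uniserial modules of length greater than $N+1$ (Theorem \ref{thm:abelian}). The families of \cite{CS1} are those attached to the highest and the lowest weight.

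The proofs use no $6j$-symbols. We encode the action of the radical between consecutive composition factors by a weight vector. For an abelian radical these weights decrease along the module, and a bound on joint eigenvectors of split Casimir operators (Theorem \ref{thm:casimir}) forces them to be constant in a long module. For a general radical we pass to a Levi subalgebra of $\s$, over which the module becomes periodic, and apply Lie's theorem.

We do not classify the modules below the bounds, nor the modules of a non-perfect algebra whose composition factors are all isomorphic. Remark \ref{rmk:examples} shows that other modules do occur in both situations. The following questions remain.
\begin{itemize}
\item What is the best value of $N$? It is $3$ for $\fsl(2)$. In type $A$ it grows at least linearly with the rank, and our value grows polynomially.
\item What are the exceptional uniserial modules of $\s\ltimes V(\mu)$ in higher rank? By Theorem \ref{thm:abelian}, their intermediate highest weights lie near the walls of the dominant chamber.
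\end{itemize}

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}
Let $\g=\s\ltimes\rr$ be a Levi decomposition with $\rr\ne0$. Fix a Cartan subalgebra $\h$ of $\s$, with roots $\Phi\supset\Phi^+$, Weyl group $W$, half sum of positive roots $\rho$ and dominant integral weights $P^+$. The Killing form of $\s$ is $(\,,)$. We write $\beta\ge0$ if $\beta$ is a sum of positive roots, and $\hgt(\eta)$ for the sum of the coefficients of $\eta$ in the simple roots. The $\eta$-weight space of a module $X$ is $X[\eta]$.

The irreducible module $V(\lambda)$ has a highest weight vector $v_\lambda$. Let $v_\lambda^*$ be the functional that is $1$ on $v_\lambda$ and $0$ on the other weight spaces. The Casimir element acts on $V(\lambda)$ by $C(\lambda)=(\lambda,\lambda+2\rho)$. The weights in $W\lambda$ are called \emph{extremal}. They are the weights of maximal length, and they have multiplicity one.

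Choose root vectors $e_\alpha$ with $(e_\alpha,e_{-\alpha})=1$, and a conjugate-linear anti-involution $\dagger$ of $\s$ that fixes the coroots and satisfies $e_\alpha^\dagger=e_{-\alpha}$. We give every $\s$-module an inner product $\langle\,,\rangle$, linear in the first variable, for which $x^\dagger$ is the adjoint of $x$. Tensor products carry the product form. Let $\{x_a\}$ be a basis of $\s$, orthonormal for the Killing form, with $x_a^\dagger=x_a$. The \emph{split Casimir operator}
\[
\Omega=\sum_a x_a\otimes x_a=\Omega_\h+\sum_{\alpha\in\Phi}e_\alpha\otimes e_{-\alpha}
\]
is self-adjoint, and $\Omega_\h$ acts on $X[\eta]\otimes Y[\eta']$ by $(\eta,\eta')$.

\begin{lemma}\label{lem:extremal}
Let $u\ne0$ be a weight vector in a sum of copies of $V(\mu)$. If $e_\alpha u=0$ or $e_{-\alpha}u=0$ for each root $\alpha$, then the weight of $u$ lies in $W\mu$.
\end{lemma}

\begin{proof}
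The set $S=\{\alpha:e_\alpha u=0\}$ is closed and $S\cup-S=\Phi$. Hence it contains a positive system \cite[Ch.~VI, \S1.7]{Bo}.
\end{proof}

A solvable ideal of a Lie algebra acts by scalars on every irreducible module \cite[Ch.~I, \S5.3]{Bo}. Thus the irreducible $\g$-modules are the $V(\lambda,\chi)$, with $\lambda\in P^+$ and $\chi\in(\rr/[\g,\rr])^*$. Our bounds involve the following integers.
\begin{itemize}
\item $N=N(\s)$. Put $N(0)=1$ and $N(\fsl(2))=3$. For any other simple $\s$ put $N(\s)=2h(\dim\s)^2$, where $h$ is the Coxeter number. In general take the maximum over the simple ideals.
\item $c$ is the nilpotency class of $\rr$ if $\rr$ is nilpotent (so $c=1$ if $\rr$ is abelian), and $c=\dim\rr$ otherwise.
\item $K$ is the largest $k$ for which the $\g$-module $\rr$ has a non-trivial composition factor $V(\mu,\psi)$ and a composition factor $V(\mu',k\psi)$ having $k\mu$ as a weight. If all composition factors of $\rr$ are trivial, put $K=1$.
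\end{itemize}

\subsection{Intertwining operators and their symbols}
Let $X$ be an $\s$-module and $\lambda,\lambda'\in P^+$. An \emph{arrow} $X\colon\lambda\to\lambda'$ is an $\s$-homomorphism $X\otimes V(\lambda)\to V(\lambda')$, written $x\otimes m\mapsto x\cdot m$. Its \emph{symbol} is the vector $u\in X[\lambda'-\lambda]$ defined by
\[
\langle x,u\rangle=v_{\lambda'}^*(x\cdot v_\lambda),\qquad x\in X.
\]
By the theorem of Parthasarathy, Ranga Rao and Varadarajan \cite[Theorem 2.1]{PRV}, taking symbols is a conjugate-linear bijection from the space of arrows onto the space of $u\in X[\lambda'-\lambda]$ such that
\begin{equation}\label{eq:PRV}
e_\alpha^{\lambda(\alpha^\vee)+1}u=0
\end{equation}
for all simple roots $\alpha$. In particular, a submodule of $X$ acts as zero if and only if it is orthogonal to the symbol. A symbol satisfies \eqref{eq:PRV} for every positive root $\alpha$, because $e_{-\alpha}^{\lambda(\alpha^\vee)+1}v_\lambda=0$ and $v_{\lambda'}^*\circ e_{-\alpha}=0$.

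The \emph{composite} of $X\colon\lambda_0\to\lambda_1$ and $Y\colon\lambda_1\to\lambda_2$ is the arrow $X\otimes Y\colon\lambda_0\to\lambda_2$ given by $(x\otimes y)\cdot m=y\cdot(x\cdot m)$. Non-zero arrows are surjective, so their composites are non-zero. Symbols are the expectation values of the theory of fusion operators, and the next lemma is a form of the ABRR equation \cite{ABRR,ES}.

\begin{lemma}\label{lem:composite}
Let $X\colon\lambda_0\to\lambda_1$ and $Y\colon\lambda_1\to\lambda_2$ have symbols $u$ and $v$. Write the symbol of the composite as $t=\sum_\beta t_\beta$, with
$t_\beta\in X[\lambda_1-\lambda_0-\beta]\otimes Y[\lambda_2-\lambda_1+\beta]$.
Put $D(\beta)=(\lambda_1+\rho,\beta)-\frac12(\beta,\beta)$. Then $t_0=u\otimes v$. If $\beta\neq0$ and $t_\beta\ne0$, then $\beta>0$ and $D(\beta)>0$. For all $\beta$,
\begin{equation}\label{eq:ABRR}
D(\beta)\,t_\beta=-\sum_{\alpha\in\Phi^+}(e_{-\alpha}\otimes e_\alpha)\,t_{\beta-\alpha}.
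\end{equation}
\end{lemma}

\begin{proof}
Let $x\in X[\lambda_1-\lambda_0-\beta]$ and $m=x\cdot v_{\lambda_0}$, a vector of weight $\lambda_1-\beta$. We have $\langle x\otimes y,t\rangle=v_{\lambda_2}^*(y\cdot m)$. If $\beta=0$ then $m=\langle x,u\rangle v_{\lambda_1}$, which gives $t_0=u\otimes v$. If $t_\beta\ne0$ then $\lambda_1-\beta$ is a weight of $V(\lambda_1)$. For $\beta\ne0$ this implies $\beta>0$ and
$2D(\beta)=|\lambda_1+\rho|^2-|\lambda_1-\beta+\rho|^2>0$.

Applying the Casimir element to $m$ gives $D(\beta)m=\sum_{\alpha\in\Phi^+}e_{-\alpha}e_\alpha m$. Moreover, $e_\alpha m=(e_\alpha x)\cdot v_{\lambda_0}$, and $v_{\lambda_2}^*(y\cdot e_{-\alpha}m')=-v_{\lambda_2}^*((e_{-\alpha}y)\cdot m')$ for all $m'$. Hence
\[
D(\beta)\langle x\otimes y,t\rangle=-\sum_{\alpha\in\Phi^+}\langle e_\alpha x\otimes e_{-\alpha}y,t\rangle,
\]
which is \eqref{eq:ABRR}.
\end{proof}

We next transfer arrows to a Levi subalgebra, in the spirit of the reduction rules for tensor product multiplicities \cite{Ro}. Let $\gamma$ be an integral weight, not necessarily dominant. Let $\fl$ be spanned by $\h$ and the $e_\alpha$ with $(\alpha,\gamma)=0$. Its positive roots are taken inside $\Phi^+$, and $\rho_\fl$ is their half sum. The preceding discussion applies equally to $\fl$, with the restriction of $(\,,)$.

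For $\lambda\in P^+$ put $\bar\lambda=\lambda+\rho-\rho_\fl$. If $\alpha$ is a simple root of $\fl$ then $\bar\lambda(\alpha^\vee)\ge\lambda(\alpha^\vee)$. So there is an irreducible $\fl$-module $V_\fl(\bar\lambda)$. By \eqref{eq:PRV}, each arrow $X\colon\lambda\to\lambda'$ determines a unique $\fl$-arrow $X\colon\bar\lambda\to\bar\lambda'$ with the same symbol, which we call its \emph{reduction}. An arrow is \emph{$\gamma$-singular} if its symbol lies in
\[
X^\gamma=\{x\in X:e_\alpha x=0\text{ whenever }(\alpha,\gamma)>0\}.
\]
Note that $X^\gamma$ is an $\fl$-submodule.

\begin{lemma}\label{lem:reduction}
A composite of $\gamma$-singular arrows is $\gamma$-singular, and it has the same symbol as the composite of their reductions.
\end{lemma}

\begin{proof}
By induction it is enough to treat two arrows, as in Lemma \ref{lem:composite}. Let $\bar t$ be the symbol of the composite of the reductions. The function $D$ is the same for $t$ and $\bar t$, since $\bar\lambda_1+\rho_\fl=\lambda_1+\rho$. We prove $t_\beta=\bar t_\beta\in X^\gamma\otimes Y^\gamma$ by induction on the height of $\beta\ge0$. This holds for $\beta=0$. If $\beta>0$ and $D(\beta)\le0$, both vectors vanish. Otherwise both are given by their recursions \eqref{eq:ABRR}. These agree, because $e_{-\alpha}\otimes e_\alpha$ kills $X^\gamma\otimes Y^\gamma$ if $(\alpha,\gamma)\ne0$, and preserves it if $(\alpha,\gamma)=0$.
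\end{proof}

\subsection{Uniserial representations}
We always list composition factors from the top to the socle. Given a decomposition $M=M_0\oplus\dots\oplus M_\ell$, the operators of \emph{degree} $k$ are the elements of $\End_k(M)=\bigoplus_i\Hom(M_i,M_{i+k})$.

A \emph{chain} consists of an $\s$-module $V$ and non-zero arrows $V\colon\lambda_{i-1}\to\lambda_i$ for $1\le i\le\ell$. Then $V$ acts by operators of degree $1$ on $M=\bigoplus M_i$, where $M_i=V(\lambda_i)$. The chain is \emph{commutative} if these operators commute.

Fix a Cartan subalgebra $\fa$ of the centralizer $\rr^\s$ of $\s$ in $\rr$. Since $\rr=\rr^\s+[\s,\rr]$ and $\rr^\s=\fa+[\fa,\rr^\s]$, we have
\[
\rr=\fa+[\g,\rr].
\]
In particular, an element of $(\rr/[\g,\rr])^*$ is determined by its restriction to $\fa$. The following lemma, a variant of Malcev's splitting of a solvable Lie algebra, attaches a chain to each uniserial module.

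\begin{lemma}\label{lem:splitting}
Let $(M,\pi)$ be a uniserial $\g$-module of length $\ell+1$. There are decompositions $M=M_0\oplus\dots\oplus M_\ell$ and $\pi=\pi_0+\theta$ with the following properties.
\begin{enumerate}[(i)]
\item $\pi_0$ is a representation that preserves each $M_i$, and $(M_i,\pi_0)$ is the $i$-th composition factor. The map $\theta$ takes values in $\bigoplus_{k\ge1}\End_k(M)$ and vanishes on $\s$, and $\theta(\fa)$ commutes with $\pi_0(\g)$.
\item $\n=\theta(\rr)$ is a nilpotent Lie algebra of class at most $c$. It is a $\g$-module under $\ad\pi_0$, and its constituents are composition factors of $\rr$.
\item The degree $1$ components define non-zero arrows $\n\otimes M_{i-1}\to M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $M=\bigoplus M^\chi$ into generalized weight spaces of the nilpotent algebra $\fa$. They are $\s$-submodules, indexed by the characters $\chi$ of the composition factors. Put $\pi_0=\pi$ on $\s$, and for $x\in\rr$ let $\pi_0(x)$ act on $M^\chi$ by $\chi(x)$. Then $\pi_0$ is a semisimple representation. It preserves all $\pi$-submodules and agrees with $\pi$ on the composition factors. Choose the $M_i$ as $\pi_0$-stable complements in the composition series, and put $\theta=\pi-\pi_0$. This gives (i).

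The map $\theta|_\rr$ is $\s$-equivariant. If $y\in\rr$ has generalized $\fa$-weight $\psi$, then $\theta(y)M^\chi\subset M^{\chi+\psi}$; here we use that $y\in[\g,\rr]$, and so $\pi_0(y)=0$, when $\psi\ne0$. This proves the second sentence of (ii). For $x,y\in\rr$ we have
\[
[\theta(x),\theta(y)]=\theta([x,y])-[\pi_0(x),\theta(y)]+[\pi_0(y),\theta(x)]\in\n.
\]
So $\n$ is a Lie algebra of strictly triangular operators, of dimension at most $\dim\rr$. If $\rr$ is nilpotent, all weights $\psi$ are zero and $\theta|_\rr$ is a homomorphism. In both cases the class is at most $c$.

If (iii) failed for some $i$, then $M_{i-1}\oplus\bigoplus_{j>i}M_j$ would be a submodule outside the composition series.
\end{proof}

\subsection{Uniserial representations of type $Z$}\label{sec:typeZ}
Let $V=V(\mu,\psi)$. The module $V^{\otimes k}$ contains $R_k=V(k\mu,k\psi)$ exactly once. Dividing the tensor algebra by all the other components gives the \emph{Cartan algebra} $R=\bigoplus_{k\ge0}R_k$, on which $\g$ acts by derivations. It is a commutative domain, being the coordinate ring of the cone of highest weight vectors in $V^*$ \cite{VP}. For $\mu=0$ it is a polynomial ring in one variable.

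Let $\nu\in W\mu$ and $\ell\ge1$, and suppose that $\lambda$ and $\lambda+\ell\nu$ are in $P^+$. Let $\pi_0$ be the semisimple representation of $\g$ on
\begin{equation}\label{eq:string}
M=M_0\oplus\dots\oplus M_\ell,\qquad M_i=V(\lambda+i\nu,\chi+i\psi).
\end{equation}

\begin{lemma}\label{lem:string}
\begin{enumerate}[(i)]
\item For $0\le i\le i+k\le\ell$, every constituent of $\Hom(M_i,M_{i+k})$ has $k\nu$ as a weight, and $R_k$ occurs exactly once.
\item Up to rescaling the $M_i$, there is a unique chain on $M$ with $\s$-module $V$. It makes $M$ a graded $R$-module, compatibly with $\pi_0$, and $R_k$ acts faithfully on $M_i$ whenever $i+k\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each constituent in (i) contains a non-zero symbol, of weight $k\nu$. A vector of extremal weight $k\nu$ in $V(k\mu)$ is killed by $e_\alpha^{n+1}$ for $n\ge\max\{0,-k\nu(\alpha^\vee)\}$. Since $\lambda+i\nu$ and $\lambda+(i+k)\nu$ are dominant, it satisfies \eqref{eq:PRV}. This proves (i), and with it the first claim of (ii).

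The symbol of a composite of $k$ consecutive arrows spans the line $V^{\otimes k}[k\nu]$, which lies in the component $R_k$. Hence $R_k$ acts non-trivially and the other components act as zero.
\end{proof}

Fix such an $R$-module structure. Given a $1$-cocycle $\varphi=\varphi_1+\dots+\varphi_\ell$, with $\varphi_k\in Z^1(\g,R_k)$, the formula
\[
x\mapsto\pi_0(x)+\varphi(x)
\]
defines a representation on $M$, because $R$ is commutative. We denote it by $Z(\varphi)$, and we say that it is \emph{of type $Z$} if the class $[\varphi_1]\in H^1(\g,V)$ is non-zero. This extends the terminology of \cite{CG1}.

\begin{proposition}\label{prop:typeZ}
A module of type $Z$ is uniserial, with composition factors $M_0,\dots,M_\ell$. If $(\mu,\psi)\ne(0,0)$, two such modules $Z(\varphi)$ and $Z(\varphi')$ on the space \eqref{eq:string} are isomorphic if and only if there is $z\in\C^\times$ with $[\varphi_k']=z^k[\varphi_k]$ for all $k$.
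\end{proposition}

\begin{proof}
If $(\mu,\psi)=(0,0)$ then $M=V(\lambda)\otimes\C^{\ell+1}$, with $\s$ acting on the first factor. An element $x\in\rr$ with $\varphi_1(x)\ne0$ acts on the second factor by a single Jordan block. So $Z(\varphi)$ is uniserial.

Let $(\mu,\psi)\ne(0,0)$. For $k\ge1$, the module $R_k$ is separated from the trivial module by the Casimir element of $\s$ or by the weights of $\fa$. Hence $H^0(\s\oplus\fa,R_k)=H^1(\s\oplus\fa,R_k)=0$. It follows that each class in $H^1(\g,R_k)$ has exactly one representative that vanishes on $\s\oplus\fa$. We call it \emph{normalized}.

For $r\in R$ without constant term, $e^{-r}\pi_0(x)e^r=\pi_0(x)+xr$. So cohomologous cocycles give isomorphic modules, and we may take $\varphi$ and $\varphi'$ normalized. Then the $M_i$ are pairwise non-isomorphic irreducible $(\s\oplus\fa)$-submodules. Every $\g$-submodule is a sum of some of them, and if it contains $M_i$ then it contains $M_{i+1}$, since $\varphi_1\ne0$. Thus $Z(\varphi)$ is uniserial.

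An isomorphism must act on each $M_i$ by a scalar $a_i\ne0$. Such a map intertwines the two actions if and only if $\varphi_k'=(a_{i+k}/a_i)\varphi_k$ whenever $i+k\le\ell$. The case $k=1$ shows that $z=a_{i+1}/a_i$ does not depend on $i$, and the criterion follows.
\end{proof}

\section{Joint eigenvectors of the split Casimir operators}

The largest eigenvalue of $\Omega$ on $V(\mu)\otimes V(\mu)$ is $(\mu,\mu)$, and its eigenspace is $V(2\mu)$. This is the source of Kostant's quadratic equations for the highest weight orbit (see \cite{Li}). Let $\Omega_{ij}$ denote $\Omega$ acting on the $i$-th and $j$-th factors of a tensor power.

\begin{theorem}\label{thm:casimir}
Let $\s$ be simple, of dimension $d$ and Coxeter number $h$. Suppose that $0\ne t\in V(\mu)^{\otimes\ell}$ satisfies $\Omega_{ij}t=\kappa t$ for all $i\ne j$. If $\ell>2hd^2$, then $\kappa=(\mu,\mu)$.
\end{theorem}

\begin{remark}
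The bound does not depend on $\mu$. The proof compares $t$ with a nearest product vector, as one does for the geometric measure of entanglement \cite{WG}, but allows only factors in the highest weight orbit. It ends with the standard lower bound for the rank of a matrix close to the identity (see \cite{Al}).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:casimir}]
Assume that $\delta=(\mu,\mu)-\kappa\ne0$. We shall bound $\ell$. Put $p=|\Phi^+|$.

\medskip\noindent\emph{Step 1: $\delta\ge1/(2h)$.}
The number $\kappa$ is the eigenvalue of $\Omega$ on a component $V(2\mu-\beta)$ of $V(\mu)\otimes V(\mu)$, with $\beta>0$. As $\mu-\beta$ is a weight of $V(\mu)$, some simple root $\alpha$ with $(\mu,\alpha)>0$ occurs in $\beta$. Therefore
\[
\delta=\tfrac12\big(C(2\mu)-C(2\mu-\beta)\big)=(\mu+\rho,\beta)+\tfrac12(2\mu-\beta,\beta)\ge(\mu+\rho,\alpha)\ge(\alpha,\alpha).
\]
For the Killing form, the least value of $(\alpha,\alpha)$ is $1/h$ in the simply laced types. It is $\frac1{4n-2}$, $\frac1{2n+2}$, $\frac1{18}$, $\frac1{12}$ in types $B_n$, $C_n$, $F_4$, $G_2$. Each of these is at least $1/(2h)$.

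\medskip\noindent\emph{Step 2: a maximum.}
Let $G$ be the simply connected group of $\s$ and $U$ its compact form defined by $\dagger$. Take $\|v_\mu\|=1$, and let $F=\langle\,\cdot\,,t\rangle$, viewed as a multilinear form. The orbit $Uv_\mu$ spans $V(\mu)$. So $|F|$ has a positive maximum on $(Uv_\mu)^\ell$, say at $(w_1,\dots,w_\ell)$ with $w_i=g_iv_\mu$, $g_i\in U$. Scale $t$ so that $F(w_1,\dots,w_\ell)=1$.

Let $T_i$ be the span of the vectors $g_ie_{-\alpha}v_\mu$, $\alpha\in\Phi^+$. For $\xi_i\in T_i$ choose $n_i$ in the span of the $\Ad(g_i)e_{-\alpha}$, depending linearly on $\xi_i$, with $n_iw_i=\xi_i$. Put $\xi=(\xi_i)\in\bigoplus T_i$ and
\[
f(z)=F(e^{zn_1}w_1,\dots,e^{zn_\ell}w_\ell),\qquad z\in\C.
\]
The Iwasawa decomposition gives $Gv_\mu\subset\C\, Uv_\mu$, and $n_i^kw_i\perp w_i$ for $k\ge1$. Hence
\[
|f(z)|\le\prod_i\|e^{zn_i}w_i\|=1+\tfrac12|z|^2\|\xi\|^2+O(|z|^3).
\]
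Since $f$ is holomorphic and $f(0)=1$, we get $f'(0)=0$ and $|f''(0)|\le\|\xi\|^2$.

The first relation says that $F$ vanishes when a single $w_i$ is replaced by a vector of $T_i$. For the second, write $f''(0)=A(\xi,\xi)$ with $A$ a symmetric bilinear form on $\bigoplus T_i$. By polarization and the parallelogram law, $|A(\xi,\eta)|\le\|\xi\|\|\eta\|$. For $i\ne j$, the block $A_{ij}(\xi_i,\xi_j)$ is the value of $F$ when $w_i,w_j$ are replaced by $\xi_i,\xi_j$. Summing $\|A(\xi_i,\cdot)\|^2\le1$ over an orthonormal basis of $T_i$ gives, for the Hilbert--Schmidt norms,
\begin{equation}\label{eq:A}
\sum_{j\ne i}\|A_{ij}\|^2\le\dim T_i\le p.
\end{equation}

\medskip\noindent\emph{Step 3: the eigenvalue equation.}
Identify $\mu$ with an element of $\h$ and put $y_i=\Ad(g_i)\mu$. These are vectors of length $|\mu|$ in the $d$-dimensional Euclidean space $\{x\in\s:x^\dagger=x\}$. For $x\in\s$ we have
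\[
xw_i=(y_i,x)w_i+\tau_i(x),\qquad\tau_i(x)\in T_i.
\]
Put $B_{ij}=\sum_a\tau_i(x_a)\otimes\tau_j(x_a)$. Evaluate $F\circ\Omega_{ij}=\kappa F$ at $(w_1,\dots,w_\ell)$. The terms with only one $\tau$ vanish, so
\begin{equation}\label{eq:kappa}
\kappa=(y_i,y_j)+A_{ij}(B_{ij}).
\end{equation}

We claim that
\begin{equation}\label{eq:B}
8\|B_{ij}\|^2\le|y_i-y_j|^2.
\end{equation}
Give $\s$ the inner product $\langle x,x'\rangle=(x,x'^\dagger)$. Write the self-adjoint operator $\ad y_i$ as $P_i-Q_i$, with $P_i,Q_i$ positive semidefinite and $P_iQ_i=0$. From $\|e_{-\alpha}v_\mu\|^2=(\mu,\alpha)$ we obtain $\langle\tau_i(x),\tau_i(x')\rangle=\langle Q_ix,x'\rangle$. In the basis $\{x_a\}$ the matrix of $\ad y_i$ is antisymmetric, so the transpose of $Q_i$ is $P_i$. Therefore
\[
\|B_{ij}\|^2=\sum_{a,b}\langle Q_ix_a,x_b\rangle\langle Q_jx_a,x_b\rangle=\tr(Q_iP_j)=\tr(P_iQ_j).
\]
Self-adjoint operators satisfy $\tr\big((S+S')^2\big)\ge4\tr(SS')$. Taking $S=P_i-P_j$ and $S'=Q_j-Q_i$ gives \eqref{eq:B}.

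\medskip\noindent\emph{Step 4: the $y_i$ are nearly equidistant.}
Put $r_{ij}=|y_i-y_j|^2/(2\delta)$. Equation \eqref{eq:kappa} reads $\delta(r_{ij}-1)=A_{ij}(B_{ij})$. By \eqref{eq:B},
\[
(r_{ij}-1)^2\le\|A_{ij}\|^2\,r_{ij}/(4\delta).
\]
In particular $r_{ij}>0$ for $i\ne j$. Now \eqref{eq:A} and Step 1 give, for each $i$,
\begin{equation}\label{eq:r}
\sum_{j\ne i}\frac{(r_{ij}-1)^2}{r_{ij}}\le\frac{p}{4\delta}\le\frac{ph}2.
\end{equation}

Suppose that some $r_{ij}>8$. By the triangle inequality, each $k\ne i,j$ has $r_{ik}>2$ or $r_{jk}>2$. It then contributes more than $\frac12$ to the sum \eqref{eq:r} for $i$ or for $j$. Thus $\ell\le2ph+2$.

Suppose instead that all $r_{ij}\le8$. The real symmetric matrix $H$ with entries $H_{ij}=((y_i,y_j)-\kappa)/\delta=1-r_{ij}$ has rank at most $d+1$ and trace $\ell$. By \eqref{eq:r}, $\tr(H^2)\le\ell(1+4ph)$. The inequality $(\tr H)^2\le\operatorname{rank}(H)\tr(H^2)$ yields
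\[
\ell\le(d+1)(1+4ph).
\]
This bound therefore holds in both cases. For $\fsl(2)$ it equals $36=2hd^2$. In higher rank $2p\le d-2$, so it is at most $2h(d^2-1)$. This contradicts $\ell>2hd^2$.
\end{proof}

\section{The composition factors of a long uniserial module}

\subsection{General considerations}
We begin with the effect of a commutation relation on symbols. If $\dot\s$ is an ideal of $\s$, a dot marks the corresponding component of a weight, of $\Phi$, of $\Omega$ or of $C$.

\begin{lemma}\label{lem:square}
Consider non-zero arrows
\[
X\colon\lambda_0\to\lambda_1,\quad Y\colon\lambda_1\to\lambda_2,\qquad
Y\colon\lambda_0\to\lambda_1',\quad X\colon\lambda_1'\to\lambda_2,
\]
with symbols $u,v,v',u'$, such that $y\cdot(x\cdot m)=x\cdot(y\cdot m)$ for all $x,y,m$. Let $t$ be the symbol of the first composite, and put $\sigma=\lambda_1+\lambda_1'-\lambda_0-\lambda_2$.
\begin{enumerate}[(i)]
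\item We have $\sigma\ge0$, $t_0=u\otimes v$ and $t_\sigma=u'\otimes v'$. Moreover $t_\beta=0$ unless $0\le\beta\le\sigma$.
\item For every ideal $\dot\s$,
$\;2\dot\Omega t=\big(\dot C(\lambda_0)+\dot C(\lambda_2)-\dot C(\lambda_1)-\dot C(\lambda_1')\big)t$.
\item If $\sigma=0$, then $u'$ is a multiple of $u$, and both arrows of $X$ are $\gamma$-singular for $\gamma=\lambda_2-\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of the second composite is $t$ with its factors exchanged. Lemma \ref{lem:composite}, applied to both composites, gives (i).

On $X\otimes Y\otimes V(\lambda_0)$, let $\dot C_I$ be the Casimir element of $\dot\s$ acting diagonally on the factors in $I$. Then $2\dot\Omega_{12}=\dot C_3+\dot C_{123}-\dot C_{13}-\dot C_{23}$. When followed by the common composite, the four terms on the right become the four scalars in (ii).

If $\sigma=0$ then $t=u\otimes v=u'\otimes v'$. By (ii) this is an eigenvector of $\Omega$. Comparing weights in the first factor gives $e_\alpha u\otimes e_{-\alpha}v=0$ for all roots $\alpha$. Since $v$ has weight $\gamma$, we have $e_{-\alpha}v\ne0$ when $(\alpha,\gamma)>0$. This proves (iii).
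\end{proof}

\begin{lemma}\label{lem:commutant}
Given a chain, let $X\subset\End_k(M)$ be an $\s$-submodule that commutes with $V$, where $k\ge1$. Then restriction $X\to\Hom(M_i,M_{i+k})$ is injective for $0\le i\le\ell-k$.
\end{lemma}

\begin{proof}
For a submodule $X'\subset X$, the space $X'M_i$ is $0$ or $M_{i+k}$, and $X'M_{i+1}=VX'M_i$. So if $X'$ kills one of $M_0,\dots,M_{\ell-k}$, it kills all of them.
\end{proof}

\subsection{Commutative chains}

\begin{proposition}\label{prop:commutative}
Consider a commutative chain with $V=V(\mu)$ and $\ell\ge2$, and put $\nu_i=\lambda_i-\lambda_{i-1}$. For each simple ideal $\dot\s$, one of the following holds:
\[
\text{\rm(A)}\quad\dot\nu_1=\dots=\dot\nu_\ell\in W\dot\mu,
\qquad\qquad
\text{\rm(B)}\quad\dot\nu_1>\dot\nu_2>\dots>\dot\nu_\ell.
\]
In case {\rm(B)} we have $\ell\le\min\{N(\dot\s),\,2\hgt(\dot\mu)+1\}$, and for each $0<i<\ell$ there is a simple root $\alpha$ with $(\lambda_i+\rho,\alpha)\le2(\mu,\mu+\rho)$.

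In particular, if $\ell>N(\s)$ then all $\nu_i$ are equal to one extremal weight of $V(\mu)$.
\end{proposition}

\begin{proof}
Let $u_i$ be the symbol of the $i$-th arrow. Apply Lemma \ref{lem:square} to the arrows $i$ and $i+1$, with $X=Y=V$, and let $t^{(i)}$ be the symbol of their composite. We obtain $\sigma_i=\nu_i-\nu_{i+1}\ge0$ and $\dot\Omega t^{(i)}=\kappa_it^{(i)}$, where
\begin{equation}\label{eq:kappai}
\kappa_i=\tfrac12\big(|\dot\nu_i|^2+|\dot\nu_{i+1}|^2\big)-(\lambda_i+\rho,\dot\sigma_i).
\end{equation}
The composite of all the arrows is non-zero and symmetric, and precomposing it with $\dot\Omega_{i,i+1}$ multiplies it by $\kappa_i$. So all $\kappa_i$ have a common value $\kappa$, and its symbol $t\in V^{\otimes\ell}$ satisfies
\begin{equation}\label{eq:joint}
\dot\Omega_{ij}t=\kappa t\quad\text{for all }i\ne j.
\end{equation}
If $\kappa=|\dot\mu|^2$, then \eqref{eq:kappai} and $|\dot\nu_i|\le|\dot\mu|$ give (A).

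Suppose that $\dot\sigma_i=0$ for some $i$. We show that $\kappa=|\dot\mu|^2$. Every $\beta$ with $t^{(i)}_\beta\ne0$ has $\dot\beta=0$. Hence, for $\alpha\in\dot\Phi$, the component of $\dot\Omega t^{(i)}=\kappa t^{(i)}$ in $V[\nu_i+\alpha]\otimes V[\nu_{i+1}-\alpha]$ is
\begin{equation}\label{eq:ef}
e_\alpha u_i\otimes e_{-\alpha}u_{i+1}=0.
\end{equation}
By \eqref{eq:ABRR}, the vector $t^{(i)}_{\sigma_i}=u_{i+1}\otimes u_i$ is obtained from $u_i\otimes u_{i+1}$ by operators that involve only roots outside $\dot\Phi$. These commute with the action of $\dot\s$ on the second factor. So $e_{-\alpha}u_{i+1}=0$ implies $e_{-\alpha}u_i=0$. By \eqref{eq:ef} and Lemma \ref{lem:extremal}, $\dot\nu_i\in W\dot\mu$, and \eqref{eq:kappai} gives $\kappa=|\dot\mu|^2$.

Thus (B) holds whenever $\kappa\ne|\dot\mu|^2$, which we now assume. The heights of the weights of $V(\dot\mu)$ lie between $-\hgt(\dot\mu)$ and $\hgt(\dot\mu)$, so $\ell\le2\hgt(\dot\mu)+1$. As an $\dot\s$-module, $V$ is a sum of copies of $V(\dot\mu)$. Hence \eqref{eq:joint} and Theorem \ref{thm:casimir} give $\ell\le N(\dot\s)$ when $\dot\s\ne\fsl(2)$.

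If $\dot\s=\fsl(2)$, then \eqref{eq:ef} holds for its positive root and for every $i$, since $t_\beta^{(i)}=0$ unless $\beta\ge0$. So $\dot\nu_i=\dot\mu$ or $\dot\nu_{i+1}=-\dot\mu$. For $i=2$ and $\ell\ge4$ this contradicts (B). Thus $\ell\le3$.

Finally, the eigenvalues of $\dot\Omega$ on $V\otimes V$ are at least $-\dot C(\mu)$. So \eqref{eq:kappai} gives $(\lambda_i+\rho,\dot\sigma_i)\le|\dot\mu|^2+\dot C(\mu)\le2(\mu,\mu+\rho)$, and any simple root occurring in $\dot\sigma_i$ has the required property.
\end{proof}

\subsection{Nilpotent chains and admissible sequences}
Let $F_k(V)\subset V^{\otimes k}$ be the degree $k$ part of the free Lie algebra on $V$. It is an $\s$-submodule.

\begin{proposition}\label{prop:nilpotent}
Given a chain, let $L=\bigoplus_{k\ge1}L_k\subset\End(M)$ be the graded Lie algebra generated by the action of $V$. Suppose that $L$ has nilpotency class $q$ and that $\ell\ge q(N+1)$. Then $L=L_1$ is abelian and isomorphic to some $V(\mu)$, and $\lambda_i=\lambda_0+i\nu$ with $\nu\in W\mu$.
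\end{proposition}

\begin{proof}
Let $Y$ be any irreducible $\s$-submodule of $L_q$. It is central in $L$. By Lemma \ref{lem:commutant} it defines a commutative chain on $\lambda_0,\lambda_q,\dots,\lambda_{nq}$, where $n=\lfloor\ell/q\rfloor>N$. By Proposition \ref{prop:commutative}, these weights form an arithmetic progression whose difference $\gamma$ is an extremal weight of $Y$.

Suppose that $q=1$. Then $\lambda_i=\lambda_0+i\gamma$, and every irreducible submodule of $L_1$ is isomorphic to $V(\mu)$, where $\mu$ is the dominant conjugate of $\gamma$. Since $L_1$ embeds in $\Hom(M_0,M_1)$, it is irreducible by Lemma \ref{lem:string}(i), and we are done.

Suppose that $q\ge2$. Put $\gamma_i=\lambda_{i+q}-\lambda_i$, so that $\gamma_0=\gamma_q=\gamma$. For $0\le i<q$, apply Lemma \ref{lem:square} to the two ways of going from $\lambda_i$ to $\lambda_{i+q+1}$ with $V$ and $Y$. Part (i) gives $\gamma_i-\gamma_{i+1}\ge0$. These differences add up to zero, so they all vanish. Part (iii) now shows that the first $2q$ arrows of the chain are $\gamma$-singular, and that the arrows $i$ and $i+q$ have proportional symbols for $1\le i\le q$.

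Reduce these arrows to the Levi subalgebra $\fl$ defined by $\gamma$, and put $\bar M_i=V_\fl(\bar\lambda_i)$. For $0\le i\le q$, the module $\bar M_{i+q}$ is the twist of $\bar M_i$ by the character $\gamma$ of $\fl$. We identify their underlying spaces. Twisting does not change symbols, so the reduced arrows $i$ and $i+q$ agree up to a non-zero scalar. The first $q$ reduced arrows make $V$ act cyclically on
\[
E=\bar M_0\oplus\dots\oplus\bar M_{q-1},\qquad\bar M_q=\bar M_0.
\]
Let $\bar L\subset\End(E)$ be the Lie algebra generated by this action.

By Lemma \ref{lem:reduction}, if $i+k\le2q$ then $F_k(V)$ kills $M_i$ if and only if it kills $\bar M_i$. Indeed, both conditions say that $F_k(V)$ is orthogonal to the same symbol. Since $L_{q+1}=0$, the space $F_{q+1}(V)$ kills $E$, so $\bar L$ is nilpotent. By Lie's theorem, $[\bar L,\bar L]$ is strictly triangular in some basis of $E$. On the other hand $L_qM_0\ne0$. Hence $F_q(V)\bar M_0$ is a non-zero $\fl$-submodule of $\bar M_q$, that is, $F_q(V)\bar M_0=\bar M_0$. This is impossible, because $F_q(V)$ acts through $[\bar L,\bar L]$.
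\end{proof}

\begin{theorem}\label{thm:sequences}
Let $\g$ be a complex Lie algebra and let $\ell\ge c(N+1)$. A sequence $M_0,\dots,M_\ell$ of irreducible $\g$-modules is admissible if and only if
\[
M_i\simeq V(\lambda+i\nu,\chi+i\psi),\qquad0\le i\le\ell,
\]
where $\nu\in W\mu$, $\mu\in P^+$ and $H^1(\g,V(\mu,\psi))\ne0$.
\end{theorem}

\begin{proof}
These sequences are admissible by Proposition \ref{prop:typeZ}. Conversely, let $M$ be uniserial, and decompose it as in Lemma \ref{lem:splitting}, with $M_i=V(\lambda_i,\chi_i)$. Let $\theta_1$ be the degree $1$ component of $\theta$. A bracket of $k$ elements $\theta_1(x)$ is the degree $k$ component of the same bracket of the $\theta(x)$. So $L_1=\theta_1(\rr)$ generates a Lie algebra of class at most $c$.

By Proposition \ref{prop:nilpotent}, $L_1\simeq V(\mu)$ and $\lambda_i=\lambda_0+i\nu$ with $\nu\in W\mu$. As $L_1$ is stable under $\ad\pi_0$, it is a $\g$-module $V(\mu,\psi)$. It maps $M_{i-1}$ onto $M_i$, so $\chi_i-\chi_{i-1}=\psi$.

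The degree $1$ component of $\pi([x,y])=[\pi(x),\pi(y)]$ says that $\theta_1\colon\g\to L_1$ is a cocycle, and it is non-zero. If $L_1$ is trivial, there are no non-zero coboundaries. Otherwise $\theta_1$ vanishes on $\s\oplus\fa$ by Lemma \ref{lem:splitting}(i), so it is normalized. In both cases $[\theta_1]\ne0$.
\end{proof}

\section{The classification}

Call a module \emph{isotypic} if its composition factors are all isomorphic.

\begin{theorem}\label{thm:main}
Let $\g$ be a complex Lie algebra and let
\[
\ell\ge\ell_0(\g)=\max\{c(N+1),\,(c+1)K\}.
\]
Every non-isotypic uniserial $\g$-module of length $\ell+1$ is of type $Z$. For each sequence in Theorem \ref{thm:sequences} with $(\mu,\psi)\ne(0,0)$, the map $\varphi\mapsto Z(\varphi)$ induces a bijection from
\[
\Big\{(\varphi_k)\in\bigoplus_{k=1}^KH^1\big(\g,V(k\mu,k\psi)\big):\varphi_1\ne0\Big\}\Big/\C^\times,
\qquad z\cdot(\varphi_k)=(z^k\varphi_k),
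\]
onto the set of isomorphism classes of uniserial modules with that sequence of composition factors.
\end{theorem}

\begin{remark}\label{rmk:examples}
The bound must depend on $\s$, on $c$ and on the weights of $\rr$, and isotypic modules must be excluded.
\begin{enumerate}[(i)]
\item Let $\s=\fsl(n)\oplus\fsl(n)$ and $\rr=\C^n\otimes\C^n$, with $n\ge2$. Exterior multiplication in both factors makes $\bigoplus_{i=0}^n\Lambda^i\C^n\otimes\Lambda^i\C^n$ a uniserial module. Here $c=K=1$ and $\ell=n$, and the highest weights are not in arithmetic progression.
\item Let $\s$ be simple, $A=\C[z]/(z^{c+1})$ and $\lambda\ne0$. The perfect algebra $\s\otimes A$ has the isotypic uniserial module $V(\lambda)\otimes A$, with $\ell=c$.
\item For $\ell\ge2$, take the module of type $Z$ over $\fsl(2)\ltimes V(1)$ with factors $V(1),\dots,V(\ell+1)$, and let $V(\ell+2)$ map its top onto its socle. This gives a uniserial module of $\fsl(2)\ltimes(V(1)\oplus V(\ell+2))$ that is not of type $Z$.
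\item For every $\ell\ge2$, the operators $z$ and $z^\ell\frac{d}{dz}$ make $\C[z]/(z^{\ell+1})$ a faithful isotypic uniserial module of the $3$-dimensional Heisenberg algebra. It is not of type $Z$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a non-isotypic uniserial module, and keep the notation of the proof of Theorem \ref{thm:sequences}. Then $(M,\pi_0)$ is the module \eqref{eq:string}, with $(\mu,\psi)\ne(0,0)$. By Lemma \ref{lem:string}, $L_1$ generates an action of the Cartan algebra $R$. We identify $R_k$ with its image in $\End_k(M)$ for $k\le\ell$. The main point is to prove
\begin{equation}\label{eq:goal}
\n\subset R_1\oplus\dots\oplus R_K.
\end{equation}

By Lemmas \ref{lem:splitting}(ii) and \ref{lem:string}(i), the elements of $\n$ have no components of degree greater than $K$. Let $\n_k$ be the space of degree $k$ components of those elements of $\n$ that have no components of lower degree. Then $\bigoplus_{k=1}^K\n_k$ is a graded Lie algebra of class at most $c$, it is stable under $\ad\pi_0$, and $\n_1=R_1$.

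We claim that $\n_k\subset R_k$ for all $k$. If not, take the largest $k$ for which this fails, and an irreducible submodule $X\subset\n_k$ with $X\ne R_k$. Then $[X,R_1]\subset\n_{k+1}\subset R_{k+1}$.

\medskip\noindent\emph{The case $[X,R_1]\ne0$.}
The Leibniz rule gives $[X,R_j]\subset R_{j+k}$ for $j\ge1$ and $j+k\le\ell$. Choose $x\in X$ and $v\in R_1$ with $[x,v]\ne0$. Since $R$ is a commutative domain, $[x,v^j]=jv^{j-1}[x,v]\ne0$ in this range. As $R_{j+k}$ is irreducible, $[X,R_j]=R_{j+k}$. Now $1+ck\le\ell$, so $(\ad X)^cR_1=R_{1+ck}\ne0$. This contradicts the bound on the class.

\medskip\noindent\emph{The case $[X,R_1]=0$.}
By Lemma \ref{lem:commutant}, all the arrows $X\colon\lambda_i\to\lambda_{i+k}$ are non-zero. Apply Lemma \ref{lem:square} with $Y=R_1$; here $\sigma=0$. It shows that these arrows are $\nu$-singular and that their symbols are multiples of one vector $u\in X[k\nu]$.

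Reduce to the Levi subalgebra $\fl$ defined by $\nu$. All the $V_\fl(\bar\lambda_i)$ restrict to one irreducible $[\fl,\fl]$-module $E$. Up to non-zero scalars, the reduced arrows give one $[\fl,\fl]$-equivariant map $X\to\End(E)$. We have $(c+1)k\le\ell$, and $F_{c+1}(X)$ kills $M_0$. By Lemma \ref{lem:reduction} it kills $E$.

So $X$ generates a nilpotent subalgebra of $\End(E)$. It is a solvable ideal in its sum with the image of $[\fl,\fl]$, and that sum acts irreducibly. Hence $X$ acts on $E$ by scalars. This means that the functional $\langle\,\cdot\,,u\rangle$, and therefore $u$, is $[\fl,\fl]$-invariant. Thus $e_\alpha u=0$ whenever $(\alpha,\nu)\ge0$.

Lemma \ref{lem:extremal} now gives $X\simeq V(k\mu)$ as an $\s$-module. By Lemma \ref{lem:string}(i), $X$ and $R_k$ have the same restriction to $M_0$. Lemma \ref{lem:commutant}, applied to $X+R_k$, gives $X=R_k$. This contradiction proves the claim.

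\medskip

Now let $X$ be an irreducible $\g$-submodule of $\n$, and let $k$ be the lowest degree in which it has a non-zero component. By the claim, that component is $R_k$, so $X\simeq V(k\mu,k\psi)$. A non-zero component of degree $j>k$ would require $j\psi=k\psi$, and $j\nu$ would be a weight of $V(k\mu)$. This is impossible, since $(\mu,\psi)\ne(0,0)$. So $X=R_k$, and \eqref{eq:goal} follows because $\n$ is a semisimple $\g$-module.

Thus $\pi=\pi_0+\theta$, where $\theta$ takes values in the commutative algebra $R$. Since $\pi$ is a representation, $\theta$ is a cocycle, and $M=Z(\theta)$ is of type $Z$.

The bijection follows from Proposition \ref{prop:typeZ}, once we know that $H^1(\g,R_k)=0$ for $k>K$. A non-zero normalized cocycle with values in $R_k$ restricts to a non-zero $\g$-homomorphism $[\g,\rr]\to R_k$. Then $R_k$, like $R_1$, is a composition factor of $\rr$, and so $k\le K$.
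\end{proof}

\section{Applications}

\subsection{Perfect Lie algebras}
If $\g$ is perfect then $\rr=[\g,\rr]$ is nilpotent, all characters $\chi$ vanish, and $H^1(\g,\C)=0$. For $\mu\ne0$, normalized cocycles give
\[
H^1(\g,V(\mu))=\Hom_\s(\rr/[\rr,\rr],V(\mu)).
\]

\begin{corollary}\label{cor:perfect}
Let $\g$ be perfect.
\begin{enumerate}[(i)]
\item Every uniserial $\g$-module of length greater than $\ell_0(\g)$ is of type $Z$. In particular it is annihilated by $[\rr,\rr]$.
\item There are faithful uniserial $\g$-modules of arbitrarily large length if and only if $\rr$ is abelian and
\[
\rr\simeq V(k_1\mu)\oplus V(k_2\mu)\oplus\dots\oplus V(k_n\mu),\qquad\mu\ne0,\quad1=k_1<k_2<\dots<k_n.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $H^1(\g,\C)=0$, Theorem \ref{thm:sequences} excludes isotypic modules of this length. So (i) follows from Theorem \ref{thm:main}. If $Z(\varphi)$ is faithful, with $\varphi$ normalized, then $\varphi$ embeds $\rr$ in $R_1\oplus\dots\oplus R_\ell$, and its image contains $R_1$. So $\rr$ is as in (ii). Conversely, for such an $\rr$ take $\ell\ge k_n$, $\nu=\mu$, $\lambda=\rho$, and let $\varphi$ be the embedding. The resulting module is faithful.
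\end{proof}

\subsection{The Lie algebras $\s\ltimes V(\mu)$}
Let $\g=\s\ltimes V(\mu)$, with $\mu\ne0$ and $V(\mu)$ abelian. Here $H^1(\g,V(k\mu))$ has dimension $1$ for $k=1$ and vanishes for $k>1$. So if $\nu\in W\mu$ and $\lambda,\lambda+\ell\nu\in P^+$, there is exactly one module of type $Z$ with factors $V(\lambda),\dots,V(\lambda+\ell\nu)$. Denote it by $Z(\lambda,\nu,\ell)$, and put $Z(\lambda,\nu,0)=V(\lambda)$. When $\nu$ is the lowest or the highest weight of $V(\mu)$, these are the modules of \cite[Theorem 1.1]{CS1} and their duals.

\begin{theorem}\label{thm:abelian}
Let $M$ be a uniserial $\s\ltimes V(\mu)$-module with composition factors $V(\lambda_0),\dots,V(\lambda_\ell)$. Then $M\simeq Z(\lambda_0,\nu,\ell)$ for a unique $\nu\in W\mu$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\ell>\min\{N(\dot\s),\,2\hgt(\dot\mu)+1\}$ for every simple ideal $\dot\s$. This holds for all $\mu$ if $\ell>N(\s)$.
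\item For some $0<i<\ell$, we have $(\lambda_i+\rho,\alpha)>2(\mu,\mu+\rho)$ for all simple roots $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The degree $1$ components of the action of $V(\mu)$ form a commutative chain. Either hypothesis excludes case (B) of Proposition \ref{prop:commutative} for all simple ideals. So $\lambda_i=\lambda_0+i\nu$ with $\nu\in W\mu$. For $k\ge2$, the weight $k\nu$ does not occur in $V(\mu)$. By Lemma \ref{lem:string}, $V(\mu)$ acts in degree $1$ only, and $M\simeq Z(\lambda_0,\nu,\ell)$.
\end{proof}

For $\s=\fsl(2)$, case (i) recovers the classification in length at least $5$ from \cite{CS1}. The exceptional modules of length $4$ found there show that $N(\fsl(2))=3$ is optimal. Remark \ref{rmk:examples}(i) shows that the bound $2\hgt(\dot\mu)+1$ is also attained.

The description of intertwining operators in \cite[\S4.1]{CG1} now extends to every $\s$.

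\begin{corollary}
Let $M$ and $M'$ be $\s\ltimes V(\mu)$-modules of type $Z$, for instance any two uniserial modules of length greater than $N(\s)+1$. Then $\dim\Hom_\g(M,M')\le1$. Equality holds if and only if, for some $n\ge1$, the first $n$ composition factors of $M$ agree, in order, with the last $n$ composition factors of $M'$.
\end{corollary}

\begin{proof}
The top of $M$ generates $M$ and occurs at most once in $M'$, which gives the inequality. A non-zero homomorphism identifies a quotient of $M$ with a submodule of $M'$. Both are of the form $Z(\lambda,\nu,n-1)$, and such modules are determined by their composition factors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche, Universal solutions of quantum dynamical Yang--Baxter equations, \emph{Lett. Math. Phys.} 44 (1998), 201--214.

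\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch.~I and Ch.~IV--VI, Hermann, Paris, 1960 and 1968.

\bibitem{CG1} L.~Cagliero and I.~G\'omez Rivera, Tensor products and intertwining operators for uniserial representations of the Lie algebra $\fsl(2)\ltimes V(m)$, arXiv:2201.10605.

\bibitem{CG2} L.~Cagliero and I.~G\'omez Rivera, Tensor products and intertwining operators between two uniserial representations of the Galilean Lie algebra $\fsl(2)\ltimes\h_n$, arXiv:2301.11383.

\bibitem{CGS1} L.~Cagliero, L.~Guti\'errez Frez and F.~Szechtman, Classification of finite dimensional uniserial representations of conformal Galilei algebras, \emph{J. Math. Phys.} 57 (2016), 101706.

\bibitem{CGS2} L.~Cagliero, L.~Guti\'errez Frez and F.~Szechtman, Free 2-step nilpotent Lie algebras and indecomposable modules, \emph{Comm. Algebra} 46 (2018), 2990--3005.

\bibitem{CLS} L.~Cagliero, F.~Levstein and F.~Szechtman, Nilpotency degree of the nilradical of a solvable Lie algebra on two generators and uniserial modules associated to free nilpotent Lie algebras, \emph{J. Algebra} 585 (2021), 447--483.

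\bibitem{CS1} L.~Cagliero and F.~Szechtman, The classification of uniserial $\fsl(2)\ltimes V(m)$-modules and a new interpretation of the Racah--Wigner $6j$-symbol, \emph{J. Algebra} 386 (2013), 142--175.

\bibitem{CS2} L.~Cagliero and F.~Szechtman, On the theorem of the primitive element with applications to the representation theory of associative and Lie algebras, \emph{Canad. Math. Bull.} 57 (2014), 735--748.

\bibitem{CS3} L.~Cagliero and F.~Szechtman, Classification of linked indecomposable modules of a family of solvable Lie algebras over an arbitrary field of characteristic 0, \emph{J. Algebra Appl.} 15 (2016), 1650029.

\bibitem{Ca} P.~Casati, The classification of the perfect cyclic $\fsl_{n+1}\ltimes\C^{n+1}$-modules, \emph{J. Algebra} 476 (2017), 311--343.

\bibitem{CPS} P.~Casati, A.~Previtali and F.~Szechtman, Indecomposable modules of a family of solvable Lie algebras, \emph{Linear Algebra Appl.} 531 (2017), 423--446.

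\bibitem{ES} P.~Etingof and O.~Schiffmann, Lectures on the dynamical Yang--Baxter equations, arXiv:math/9908064.

\bibitem{GP} I.~M.~Gelfand and V.~A.~Ponomarev, Remarks on the classification of a pair of commuting linear transformations in a finite dimensional vector space, \emph{Funct. Anal. Appl.} 3 (1969), 325--326.

\bibitem{Li} W.~Lichtenstein, A system of quadrics describing the orbit of the highest weight vector, \emph{Proc. Amer. Math. Soc.} 84 (1982), 605--608.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} 85 (1967), 383--429.

\bibitem{Ro} M.~Roth, Reduction rules for Littlewood--Richardson coefficients, \emph{Int. Math. Res. Not.} (2011), 4105--4134.

\bibitem{VP} E.~B.~Vinberg and V.~L.~Popov, On a class of quasihomogeneous affine varieties, \emph{Math. USSR Izv.} 6 (1972), 743--758.

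\bibitem{WG} T.-C.~Wei and P.~M.~Goldbart, Geometric measure of entanglement and applications to bipartite and multipartite quantum states, \emph{Phys. Rev. A} 68 (2003), 042307.

\end{thebibliography}

\end{document}
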